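\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\area}{area}

\title{A short proof of the separability criteria for loops via the Goldman bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wakuda proved that, for $m\ge2$, the Goldman bracket $[x^m,y]$ vanishes only when the loops $x$ and $y$ can be made disjoint or $y=x^m$. His argument classifies the relative positions of two zigzag curves in the hyperbolic plane. We give a short proof, based on angle sums of triangles and quadrilaterals, which needs no such classification. We also recover his other separability criteria and his description of the center of the Goldman Lie algebra of a pair of pants.
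\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Sigma$ is a connected oriented surface of negative Euler characteristic; boundary components and punctures are allowed. We write $\hat\pi$ for the set of its directed loops up to free homotopy, and $K$ for a commutative ring containing $\Z$. The Goldman bracket \cite{Goldman} makes the free module $K\hat\pi$ into a Lie algebra.

Two classes $x,y\in\hat\pi$ are \emph{separable} if they have disjoint representatives, that is, if their geometric intersection number $i(x,y)$ is zero. Separable classes commute. The first result in the opposite direction is due to Goldman.

\begin{thm}[{\cite[Theorem 5.17]{Goldman}}]\label{goldman}
If $x\in\hat\pi$ contains a simple closed curve and $[x,y]=0$, then $i(x,y)=0$.
\end{thm}

For arbitrary $x$ this fails, even if $y\neq x$; see \cite[Example 9.1]{Chas}. One remedy is to pass to powers. Let $x^m$ be the class that runs $m$ times around $x$. Chas and Gadgil \cite{CG} recovered intersection numbers from brackets of sufficiently high powers, and Wakuda showed that to detect separability a square is enough. The purpose of this paper is to give a short proof of his theorem.

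\begin{thm}[{\cite[Theorem 1.2]{Wakuda}}]\label{weak}
For $x,y\in\hat\pi$ and any integer $m\ge2$,
\[
[x^m,y]=0 \text{ in } K\hat\pi \quad\Longleftrightarrow\quad i(x,y)=0 \ \text{ or } \ y=x^m .
\]
\end{thm}

The case $y=x$ characterizes simple curves among primitive classes. It was obtained by Chas and Krongold \cite{CKr} for surfaces with boundary and $m\geq3$, and by Chas and Kabiraj \cite{CK23} in general. The exception $y=x^m$ disappears when two brackets are used.

\begin{thm}[{\cite[Theorem 1.3]{Wakuda}}]\label{strong}
Each of the following conditions on $x,y\in\hat\pi$ implies the others.
\begin{enumerate}
\item $i(x,y)=0$.
\item $[x^{m_1},y]=[x^{m_2},y]=0$ for some positive integers $m_1\ne m_2$.
\item $[x^{m_1},y]=[x,y^{m_2}]=0$ for some positive integers $m_1\ne m_2$.
\item $[x^m,c_1y+c_2y^{-1}]=0$ for some $m\ge2$ and some $c_1,c_2\in K$ that are not zero divisors.
\end{enumerate}
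\end{thm}

Call a class \emph{non-essential} if it is trivial or is a power of a loop around one puncture or boundary component. Such classes are central. That they span the center was shown by Etingof \cite{Etingof} for closed surfaces, and by Kabiraj \cite{Kabiraj16} for surfaces with boundary other than a pair of pants. Our argument also covers the remaining case, which was settled by Wakuda.

\begin{thm}[{\cite[Theorem 1.4]{Wakuda}}]\label{center}
If $\Sigma$ is a pair of pants and $K$ has no additive torsion, then the non-essential classes span the center of $K\hat\pi$.
\end{thm}

The statement in \cite{Wakuda} assumes that $K$ has characteristic zero. For this theorem that has to be read as the absence of torsion; see Remark~\ref{torsion}.

We now outline the proof of Theorem~\ref{weak}. Its framework is that of \cite{CK23} and \cite{Wakuda}. Represent $x$ and $y$ by closed geodesics and take a crossing with the least angle $\phi$. If its term in $[x^m,y]$ cancels, we obtain two zigzag curves in the hyperbolic plane along a common axis, and we must find a crossing with a smaller angle. In \cite[Lemmas 3.2--3.6]{Wakuda}, the only earlier proof we know, this is done by reflecting one zigzag and sliding it along the other. That leads to nine configurations, seven more with the two lengths interchanged, and a division of the first configuration into seven subcases.

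The new point here is to use the minimality of $\phi$ from the start, as a source of \emph{disjointness}. Two lines that cross a third from the same side, at angles $\sigma$ and $\tau$, can cross each other only at an angle of at most $|\sigma-\tau|$. So a lift of $x$ and a lift of $y$ in this position cannot cross when $|\sigma-\tau|<\phi$. Applied to the axis, this shows that the two zigzags bound a chain of convex quadrilaterals, unless $y=x^m$. Applied to a side of one quadrilateral, it forces a further lift of $x$ to reach the opposite side, where it makes an angle smaller than $\phi$. We never compare the lengths of $x^m$ and $y$, or distinguish acute from obtuse angles.

The other ingredients are not new. Zigzag curves come from \cite{Kabiraj16,CK22}. The angle sum of a quadrilateral between two zigzags, and the idea of sending a further lift of $x$ into it, appear in \cite[Section 4]{CK23}. Obtaining that lift from the hypothesis $m\ge2$ is Wakuda's idea \cite[Lemma 3.6, Case (I)]{Wakuda}. Apart from the well-definedness of the bracket and textbook facts about surfaces and hyperbolic geometry, everything we use is proved below.

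\setcounter{tocdepth}{2}
\tableofcontents

\section{Preliminaries on the Goldman bracket and hyperbolic geometry}

\subsection{The Goldman bracket}

Represent $x,y\in\hat\pi$ by loops meeting in transverse double points. Their bracket is
\[
[x,y]=\sum_{P\in x\cap y}\ep_P\,|x_Py_P| ,
\]
where $\ep_P=\pm1$ is the sign of the intersection at $P$, and $|x_Py_P|$ is the class of the loop that starts at $P$ and follows first $x$ and then $y$. The sum is independent of the representatives, and $[y,x]=-[x,y]$ \cite{Goldman}. In particular $[x,x]=0$.

\subsection{Crossings of closed geodesics}

Deleting the boundary of $\Sigma$ affects none of our statements. We may therefore write $\Sigma=\HH/\Gamma$, where $\Gamma$ is a discrete torsion-free group of orientation-preserving isometries of the hyperbolic plane $\HH$. A \emph{line} is a directed complete geodesic in $\HH$. Two lines \emph{cross} if they have exactly one common point. Their \emph{angle} is then the angle in $(0,\pi)$ between their forward directions.

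A class is \emph{hyperbolic} if it contains a closed geodesic. Any other class can be pushed into a small disc or far into a cusp, so it is separable from every class. We identify a hyperbolic class $x$ with its closed geodesic, which need not be primitive, and write $\ell_x$ for its length. Each lift of $x$ is a line, and some element of $\Gamma$ translates this line forward by $\ell_x$. Distinct positive powers of $x$ are distinct classes, since their lengths differ. Also $x\ne x^{-1}$, since an element of $\Gamma$ reversing a line would fix a point.

For hyperbolic $x$ and $y$, let $x\pitchfork y$ be the finite set of pairs of parameter values at which the two closed geodesics meet transversely. We call its elements \emph{crossings}. A crossing $P$ has a sign $\ep_P$ and an angle $\phi_P$. The numbers $\phi_P$ are exactly the angles at which lifts of $x$ cross lifts of $y$. The next lemma is standard; compare \cite{Kabiraj18,CK22}.

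\begin{lemma}\label{formula}
Let $x,y$ be hyperbolic. Then $i(x,y)=0$ if and only if $x\pitchfork y$ is empty, and for $m\ge1$
\begin{equation}\label{bracket}
[x^m,y]=m\sum_{P\in x\pitchfork y}\ep_P\,|x_P^my_P| .
\end{equation}
\end{lemma}

\begin{proof}
Push $y$ a small constant distance to its left. This separates the branches of $x$ and $y$ that ran along each other, and leaves one transverse intersection for each $P\in x\pitchfork y$, with the same sign and loop product. Multiple points can be resolved by a further small perturbation. This proves \eqref{bracket}, and gives disjoint representatives if there is no crossing. If there is a crossing, some lifts of $x$ and $y$ have linked endpoints at infinity. The corresponding lifts of any other representatives have the same endpoints, so they meet.
\end{proof}

In particular, whether $i(x,y)$ vanishes is unchanged when $x$ and $y$ are replaced by nonzero powers.

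\subsection{Two inequalities for angles}

\begin{lemma}\label{triangle}
Let the lines $U$ and $U'$ cross a line $L$ from the same side, at angles $\sigma$ and $\tau$. If $U$ crosses $U'$, their angle $\theta$ is at most $|\sigma-\tau|$. In particular, if $\sigma=\tau$, then $U$ and $U'$ are equal or disjoint.
\end{lemma}

\begin{proof}
If the three lines are concurrent, then $\theta=|\sigma-\tau|$. Otherwise they bound a triangle. Along its sides, $U$ and $U'$ both point towards their common vertex or both point away from it, so the interior angle there is $\theta$. The other two interior angles are $\sigma$ and $\pi-\tau$, or $\pi-\sigma$ and $\tau$. The three add up to less than $\pi$.
\end{proof}

\begin{lemma}\label{quad}
Let $SVTV'$ be a quadrilateral whose opposite sides lie on disjoint lines, directed as $S\to V\to T$ and $S\to V'\to T$. The angles between these lines at the four vertices satisfy
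\[
\phi_S+\phi_T<\phi_V+\phi_{V'} .
\]
\end{lemma}

\begin{proof}
The quadrilateral is the intersection of two strips, so it is convex. Its interior angles $\phi_S$, $\pi-\phi_V$, $\phi_T$, $\pi-\phi_{V'}$ add up to less than $2\pi$.
\end{proof}

\section{Separability criteria}

\subsection{The zigzag curve of a crossing}

Let $x,y$ be hyperbolic, $m\ge1$ and $P\in x\pitchfork y$. A bi-infinite lift of the loop $x_P^my_P$ is a directed broken geodesic, called a \emph{zigzag curve} of $P$. Number its edges consecutively as $e_i$, $i\in\Z$, so that the even edges project to $x^m$ and the odd edges to $y$. Let $C_i$ be the line containing $e_i$, and $M_i$ the midpoint of $e_i$.

Let $V$ be the terminal point of $e_0$, and let $\Delta$ be the triangle $M_0VM_1$. Its sides at $V$ have lengths $m\ell_x/2$ and $\ell_y/2$ and enclose the angle $\pi-\phi_P$. Denote by $h$ the length of its base $M_0M_1$, and by $\sigma,\tau$ its interior angles at $M_0,M_1$. The Gauss--Bonnet formula gives
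\begin{equation}\label{area}
\phi_P=\sigma+\tau+\area(\Delta).
\end{equation}
The following description is well known; see \cite[Theorem 7.38.6]{Beardon} and \cite[Section 3]{CK23}.

\begin{lemma}\label{zigzag}
The class $|x_P^my_P|$ is hyperbolic of length $2h$, and the points $M_i$ lie in order, at distance $h$ apart, on one of its lifts $L$. The lines $C_i$ cross $L$ from alternating sides, at angle $\sigma$ for even $i$ and $\tau$ for odd $i$. The sign $\ep_P$ is positive exactly when $C_0$ crosses $L$ from left to right.
\end{lemma}

\begin{proof}
The zigzag turns by $\phi_P$ at each vertex, alternately left and right. Hence the half-turn about $M_i$ exchanges $e_{i-1}$ and $e_{i+1}$, and $M_i$ is the midpoint of $M_{i-1}M_{i+1}$. So the $M_i$ are equally spaced on a line $L$. The deck transformation taking each $e_i$ to $e_{i+2}$ represents $|x_P^my_P|$ and translates $L$ by $2h$. By periodicity it remains to consider $C_0$ and $C_1$. They cross $L$ at angles $\sigma$ and $\tau$, the first towards the side containing $V$ and the second away from it. This is the right side exactly when the zigzag turns left at $V$, that is, when $\ep_P=1$.
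\end{proof}

\subsection{The key lemma}

Part (i) of the next lemma, with $z=y$, is all that Theorem~\ref{weak} requires.

\begin{lemma}\label{key}
Let $m\ge2$, and let $x,y,z$ be hyperbolic with $\ell_y=\ell_z$. Suppose that $P\in x\pitchfork y$ and $Q\in x\pitchfork z$ satisfy $|x_P^my_P|=|x_Q^mz_Q|$, and that no crossing in $x\pitchfork y$ or $x\pitchfork z$ has angle less than $\phi:=\phi_P$.
\begin{enumerate}
\item[(i)] If $\ep_P=-\ep_Q$, then $y=z=x^m$.
\item[(ii)] If $\ep_P=\ep_Q$, then $y=z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose zigzag curves of $P$ and $Q$ along the same line $L$. Keep the notation above for the first, and write $f_i$, $D_i$, $N_i$ for the edges, lines and midpoints of the second. Their triangles have the same three side lengths, so they share $\sigma$ and $\tau$, and $\phi_Q=\phi$. After an even shift of indices, the signed distance $s$ from $M_i$ to $N_i$ along $L$ satisfies $|s|\le h$. We are free to reverse all directions at once: this replaces $x,y,z$ by their inverses, $i$ by $-i$ and $s$ by $-s$, and it changes no angle.

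\smallskip
(i) The minimality of $\phi$ and Lemma~\ref{triangle} give the following rule.
\begin{quote}
$(*)$ \emph{If a lift of $x$ and a lift of $y$ or $z$ cross some line from the same side, at angles differing by less than $\phi$, then they are equal or disjoint.}
\end{quote}

\emph{Step 1: the edges $e_i$ and $f_i$ cross, unless $y=z=x^m$.}
Since the signs are opposite, $C_i$ and $D_{i\pm1}$ cross $L$ from the same side. One is a lift of $x$ and has angle $\sigma$; the other is a lift of $y$ or $z$ and has angle $\tau$. By \eqref{area} we have $|\sigma-\tau|<\phi$, so by $(*)$ these two lines are equal or disjoint.

If $|s|=h$, say $s=h$, then $D_i$ meets $C_{i+1}$ on $L$, so $D_i=C_{i+1}$ for all $i$. Thus $\sigma=\tau$, the triangle $\Delta$ is isosceles, and all edges have the same length. Hence $f_i=e_{i+1}$, and projecting to $\Sigma$ gives $y=z=x^m$.

Assume from now on that $|s|<h$; we shall reach a contradiction. The line $D_i$ meets $L$ strictly between $C_{i-1}$ and $C_{i+1}$, so it is disjoint from both and separates them. The edge $e_i$ runs from $C_{i-1}$ to $C_{i+1}$, so $D_i$ crosses its interior. Symmetrically, $C_i$ crosses the interior of $f_i$. Therefore $e_i$ and $f_i$ cross at an interior point of each.

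\smallskip
\emph{Step 2: a smaller angle.}
Let $S=e_0\cap f_0$ and $T=e_1\cap f_1$, and let $V,V'$ be the terminal points of $e_0,f_0$ (Figure~\ref{fig}). Since $e_0$ has length $m\ell_x\ge2\ell_x$, the point $S$ is at distance at least $\ell_x$ from one of its ends. Reversing all directions if necessary, we may assume that this end is $V$.

Let $\psi$ be the angle between $C_0$ and $D_0$. The opposite sides of $SVTV'$ lie on the disjoint lines $C_0,D_1$ and $D_0,C_1$. Lemma~\ref{quad} gives $\psi<2\phi$, that is,
\begin{equation}\label{psi}
|\psi-\phi|<\phi .
\end{equation}

Let $\gamma\in\Gamma$ translate $C_0$ forward by $\ell_x$. Then $S'=\gamma S$ lies in the segment $(S,V]$, and $W=\gamma D_0$ is a lift of $x$. The lines $D_0$, $W$, $C_1$ cross $C_0$ at $S$, $S'$, $V$ with angles $\psi$, $\psi$, $\phi$, and all three head into the side of $C_0$ containing $D_1$. By Lemma~\ref{triangle}, $W$ is disjoint from $D_0$. By \eqref{psi} and $(*)$, it is equal to or disjoint from $C_1$. So $W$ either equals $C_1$ or separates $D_0$ from $C_1$. In both cases it crosses $D_1$ at a point $R$ of the segment $(V',T]$, at some angle $\theta$.

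Lemma~\ref{quad}, applied to $SS'RV'$, now gives
\[
\psi+\theta<\psi+\phi .
\]
Thus a lift of $x$ crosses a lift of $z$ at an angle $\theta<\phi$, a contradiction.

\smallskip
(ii) Here $C_i$ and $D_i$ cross $L$ from the same side at the same angle. If $s=0$, then $e_1=f_1$ and $y=z$. Otherwise we may assume $0<s\le h$. Then $D_0$ meets the base of $\Delta$ and, by Lemma~\ref{triangle}, misses $C_0$. So it crosses the side of $\Delta$ on $C_1$, cutting off a smaller triangle $\Delta'$ with the same base angles (a single point if $s=h$). The angle between $D_0$ and $C_1$ is $\sigma+\tau+\area(\Delta')$. By \eqref{area} this is less than $\phi$, a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,>=stealth]
\fill[gray!20] (-0.8,-0.8)--(0.2,0.2)--(0.9,-0.5)--(-0.1,-1.5)--cycle;
\draw[->,gray] (-3.6,0)--(5,0) node[right,black]{$L$};
\draw[thick,blue,->] (-1.5,-1.5) node[below left,black]{$C_0$} -- (1.5,1.5);
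\draw[thick,red,->] (1.5,1.5)--(4.5,-1.5) node[below right,black]{$C_1$};
\draw[thick,blue,->] (-3.1,1.5) node[above left,black]{$D_0$} -- (-0.1,-1.5);
\draw[thick,red,->] (-0.1,-1.5)--(2.9,1.5) node[above right,black]{$D_1$};
\draw[thick,blue,dashed,->] (-1.1,1.5) node[above left,black]{$W$} -- (1.9,-1.5);
\fill (-0.8,-0.8) circle (1.3pt) node[left=3pt]{$S$};
\fill (0.2,0.2) circle (1.3pt) node[above=3pt]{$S'$};
\fill (2.2,0.8) circle (1.3pt) node[right=3pt]{$T$};
\fill (0.9,-0.5) circle (1.3pt) node[right=3pt]{$R$};
\node[above] at (1.5,1.5) {$V$};
\node[below] at (-0.1,-1.5) {$V'$};
\end{tikzpicture}
\caption{A schematic picture of Step 2. Lifts of $x$ are blue, and lifts of $y$ and $z$ are red. The shaded quadrilateral has equal angles between its lines at $S$ and $S'$, so the angle at $R$ is smaller than the angle at $V'$.}
\label{fig}
\end{figure}

\subsection{Proof of the separability criteria}

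\begin{prop}\label{equal}
Let $m\ge2$ and $x\in\hat\pi$. Let $y_1,\dots,y_k$ be distinct hyperbolic classes of the same length, none equal to $x^m$, and let $c_1,\dots,c_k\in K$ have infinite additive order. If $[x^m,\sum_jc_jy_j]=0$, then $i(x,y_j)=0$ for all $j$.
\end{prop}

\begin{proof}
Suppose not. Then $x$ is hyperbolic and crosses some $y_j$. Among the crossings of $x$ with all the $y_j$, choose $P$ with the least angle, say $P\in x\pitchfork y_1$. By Lemma~\ref{key}, every crossing that contributes the class $|x_P^m(y_1)_P|$ belongs to $x\pitchfork y_1$ and has sign $\ep_P$. If there are $n\ge1$ of them, then by \eqref{bracket} this class has coefficient $\ep_P\,mn\,c_1\ne0$ in the bracket, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
The bracket vanishes if $i(x,y)=0$ or $y=x^m$. Conversely, let $[x^m,y]=0$ and $y\ne x^m$. If $y$ is not hyperbolic, it is separable from every class. Otherwise apply Proposition~\ref{equal} with $k=1$ and $c_1=1$.
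\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
Condition (1) clearly implies the others. Suppose that $i(x,y)\ne0$, so that $x$ and $y$ are hyperbolic. We rule out (2), (3) and (4). Note that if $y$ is a power of $x$, then no two nonzero powers of $x$ are separable.

In (2) we may assume $m_1\ge2$. Theorem~\ref{weak} gives $y=x^{m_1}$, so $[x^{m_1},x^{m_2}]=0$. A second application gives $x^{m_2}=x^{m_1}$, which is false.

In (3) we may assume $m_1\ge2$, after exchanging $x$ and $y$ if necessary. Again $y=x^{m_1}$, so $[x^{m_1m_2},x]=0$. Theorem~\ref{weak} gives $x=x^{m_1m_2}$, which is false.

In (4) the classes $y$ and $y^{-1}$ are distinct and have the same length, and $c_1,c_2$ have infinite additive order. If one of the two classes equals $x^m$, we drop it, since it commutes with $x^m$. Proposition~\ref{equal} then gives $i(x,y)=0$, a contradiction.
\end{proof}

\begin{remark}
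The hypothesis $m\ge2$ enters the proof of Lemma~\ref{key} only in Step 2. If $x$ is simple, no two of its lifts cross, so $e_0$ cannot cross $f_0$, and Step 1 already proves (i) for $m=1$. This recovers Theorem~\ref{goldman}.
\end{remark}

\section{The center of the Goldman Lie algebra of a pair of pants}

To apply Proposition~\ref{equal} to an arbitrary linear combination, we separate classes of different lengths by varying $m$, as in \cite[Lemma 4.1]{Wakuda}.

\begin{lemma}\label{large}
Assume that $K$ has no additive torsion. Let $x\in\hat\pi$ and $w=\sum_jc_jy_j\in K\hat\pi$, with the $y_j$ distinct and the $c_j$ nonzero. If $[x^m,w]=0$ for infinitely many $m\geq1$, then $i(x,y_j)=0$ for all $j$.
\end{lemma}

\begin{proof}
We may assume that $x$ and all the $y_j$ are hyperbolic. Let $y,z$ be two of the $y_j$ with $\ell_y\ne\ell_z$, and let $P\in x\pitchfork y$ and $Q\in x\pitchfork z$. The cosine rule in $\Delta$ reads
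\[
\cosh h=\cosh\tfrac{m\ell_x}{2}\,\cosh\tfrac{\ell_y}{2}+\sinh\tfrac{m\ell_x}{2}\,\sinh\tfrac{\ell_y}{2}\,\cos\phi_P .
\]
By Lemma~\ref{zigzag}, the equality $|x_P^my_P|=|x_Q^mz_Q|$ therefore implies
\[
\cosh\tfrac{\ell_y}{2}-\cosh\tfrac{\ell_z}{2}
=\tanh\tfrac{m\ell_x}{2}\,\Bigl(\sinh\tfrac{\ell_z}{2}\,\cos\phi_Q-\sinh\tfrac{\ell_y}{2}\,\cos\phi_P\Bigr).
\]
The left side is nonzero, so this holds for at most one $m$. There are only finitely many pairs $P,Q$. Hence we can choose $m\ge2$ such that $[x^m,w]=0$, no $y_j$ equals $x^m$, and classes $y_j$ of different lengths contribute no common term to the bracket. For each length, the part of $w$ of that length then commutes with $x^m$, and Proposition~\ref{equal} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{center}]
A non-essential class is separable from every class, so it is central. Conversely, let $w=\sum_jc_jy_j$ be central, with the $y_j$ distinct and the $c_j$ nonzero. Lemma~\ref{large} with $x=y_j$ gives $i(y_j,y_j)=0$. If $y_j$ is not hyperbolic, it is non-essential. If it is hyperbolic, its geodesic has no transverse self-intersection by Lemma~\ref{formula}, so it is a power of a simple closed curve. In a pair of pants every simple closed curve is non-essential, and hence so is $y_j$.
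\end{proof}

\begin{remark}\label{torsion}
Theorem~\ref{center} fails for every $K$ with additive torsion, for example for the characteristic zero ring $\Z\times\Z/2\Z$. Indeed, suppose that $nc=0$ with $c\ne0$ and $n\ge2$, and let $x$ be a figure-eight curve. Then $x^n$ is essential, but $c\,x^n$ is central by \eqref{bracket}. Theorems~\ref{weak} and~\ref{strong} need only $\Z\subset K$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Beardon}
A.~F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem{Chas}
M.~Chas, \emph{Minimal intersection of curves on surfaces}, Geom. Dedicata \textbf{144} (2010), 25--60.

\bibitem{CG}
M.~Chas and S.~Gadgil, \emph{The extended Goldman bracket determines intersection numbers for surfaces and orbifolds}, Algebr. Geom. Topol. \textbf{16} (2016), 2813--2838.

\bibitem{CK22}
M.~Chas and A.~Kabiraj, \emph{The Lie bracket of undirected closed curves on a surface}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:1910.08991.

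\bibitem{CK23}
M.~Chas and A.~Kabiraj, \emph{Explicit Lie bracket of closed geodesics on a hyperbolic surface with applications}, arXiv:2308.02006.

\bibitem{CKr}
M.~Chas and F.~Krongold, \emph{An algebraic characterization of simple closed curves on surfaces with boundary}, J. Topol. Anal. \textbf{2} (2010), 395--417.

\bibitem{Etingof}
P.~Etingof, \emph{Casimirs of the Goldman Lie algebra of a closed surface}, Int. Math. Res. Not. (2006).

\bibitem{Goldman}
W.~M. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. \textbf{85} (1986), 263--302.

\bibitem{Kabiraj16}
A.~Kabiraj, \emph{Center of the Goldman Lie algebra}, Algebr. Geom. Topol. \textbf{16} (2016), 2839--2849.

\bibitem{Kabiraj18}
A.~Kabiraj, \emph{Equal angles of intersecting geodesics for every hyperbolic metric}, New York J. Math. \textbf{24} (2018); arXiv:1609.05891.

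\bibitem{Wakuda}
A.~Wakuda, \emph{Separability criteria for loops via the Goldman bracket}, arXiv:2511.18503.

\end{thebibliography}

\end{document}
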